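\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZG}{\mathbb{Z}[G]}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\overline{\Gamma}}

\begin{document}

\title{Balanced presentations of the groups of period four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}
\begin{abstract}
We show that every finite group with 4-periodic cohomology has a balanced presentation. For Milnor's groups $Q(8a,b,c)$ we also construct balanced presentations in super-exponentially many homotopy types, and we disprove a conjecture of Mannan and Popiel on presentations of the quaternion groups.
\end{abstract}

{\tiny\noindent {\bf MSC classes} Primary: 20F05, 57K20. Secondary: 20C10, 55P15, 57P10, 11R52}

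\section{Introduction}

The finite groups with 4-periodic cohomology have long been the main source of proposed finite counterexamples to Wall's $D(2)$ problem. Each of them is the fundamental group of a $D(2)$--complex of Euler characteristic 1 \cite{Nich1}. So any one of them which lacked a balanced presentation (one with as many relations as generators) would be a counterexample.

For the groups acting freely on $S^3$, a Heegaard splitting supplies a balanced presentation. However Milnor's list \cite{Miln} contains two further families, $Q(8a,b,c)$ and $P''_{48n}$, where this is not available. Neumann \cite{Neum} dealt with some of these groups. The general case is recorded as open by Nicholson \cite[\S1]{Nich1} and, for $Q(8a,b,c)$, by Hillman \cite{Hill}. We settle it:

\bigskip
\noindent{\bf Theorem A.} {\sl Every finite group with 4-periodic cohomology has a balanced presentation. In particular, for $d$ coprime to $2abc$ the group $Q(8a,b,c)\times C_d$ is presented by
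$$\langle x,y,w,t\,\vert\, x^2=t^{bc},\quad y^2=t^{ac},\quad w^2=t^{ab},\quad x\,t^e\,y\,t^f\,w\,t^e=1\rangle,$$
where $e,f$ are any integers with $4e\equiv d \bmod bc$ and $4e+2f=d-ab-bc-ca$.}

\bigskip
For example, the smallest group with $a,b,c$ all odd and greater than 1 has order 840:
$$Q(24,5,7)=\langle x,y,w,t\,\vert\, x^2=t^{35},\ y^2=t^{21},\ w^2=t^{15},\ xt^9yt^{-53}wt^9=1\rangle.$$

Recall that a $D(2)$--complex is a finite connected complex of dimension at most 3 with no cohomology above dimension 2, for any local coefficients. Wall \cite{Wall1} asked if it must be homotopy equivalent to a finite 2-complex. Counterexamples have recently been announced \cite{Open,BBMN,Ivan}, all with infinite fundamental group. For finite groups the problem remains open.

Mannan and Popiel \cite{MP} divide the candidates into two categories. In the first, no presentation of the group has the right Euler characteristic. In the second, such presentations exist but none has the right second homotopy group. Theorem A removes the first category for all groups of period four. It follows that over these groups every $D(2)$--complex of Euler characteristic at least 2 is homotopy equivalent to a 2-complex (Corollary \ref{main}).

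The second category is a question about the supply of exotic presentations. The first exotic presentation of a quaternion group was found in \cite{MP}, and Hofmann and Nicholson \cite{HN} found more. Our next result provides a large supply for $Q(8a,b,c)$. Here $\varphi$ is Euler's function.

\bigskip
\noindent{\bf Theorem B.} {\sl Let $a\geq3$, $b$, $c$ be odd and pairwise coprime. Then the balanced presentations of $Q(8a,b,c)$ represent at least
$$\frac{1}{8a^2}\left(\frac{a^{3/4}}{28}\right)^{\varphi(a)}$$
homotopy types.}

\bigskip
All the presentations of $Q_{4n}$ in \cite{MP,HN} retain the relation $y^2=x^n$. It is conjectured in \cite[Conjecture 6.1]{MP}, and in another form in \cite[\S1.1]{HN}, that such presentations realise every $D(2)$--complex over $Q_{4n}$ of Euler characteristic 1. They are too few:

\bigskip
\noindent{\bf Theorem C.} {\sl The presentations of $Q_{4n}$ of the form $\langle x,y\,\vert\,y^2=x^n,\ R\rangle$ represent at most $4n\cdot16^n$ homotopy types. Consequently both conjectures are false for all sufficiently large $n$.}

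\bigskip
These results stop short of the $D(2)$ property for $Q(8a,b,c)$. We do not realise every $D(2)$--complex of Euler characteristic 1, and \S\ref{last} explains what is missing.

\bigskip
\noindent{\bf Sources.} The presentations in Theorem A are modelled on the classical ones $\langle x,y,w\,\vert\,x^l=y^m=w^n=xyw\rangle$ of the binary polyhedral groups. In Lemma \ref{second} we obtain an extra relation from the fact that one side of a relation commutes with a generator, a device familiar from Wamsley's groups \cite{Wams}. The proof of Theorem B uses Kneser's method of neighbouring lattices. Milnor squares and the mass formula were applied to quaternion groups by Swan \cite{Swan}, and to counting homotopy types by Nicholson \cite{Nich2}.

\section{The groups of period four}\label{groups}

We write $g^h=h^{-1}gh$, and all modules are right modules. For a presentation $\mathcal{P}$, let $X_{\mathcal{P}}$ denote its 2-complex.

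Let $a,b,c$ be pairwise coprime positive integers with $b,c$ odd. Write
$$Q_{8a}=\langle i,j\,\vert\, j^2=i^{2a},\ i^j=i^{-1}\rangle,\qquad Q(8a,b,c)=(C_b\times C_c)\rtimes Q_{8a}.$$
Here $i$ inverts both $C_b$ and $C_c$, whilst $j$ centralises $C_b$ and inverts $C_c$.

Let $P_{48}=\langle r_2,r_3,r_4\,\vert\,r_2^2=r_3^3=r_4^4=r_2r_3r_4\rangle$ be the binary octahedral group. For odd $n$ let $\langle\rho,\sigma\,\vert\,\sigma^{3n}=\rho^2=(\rho\sigma)^2=1\rangle$ be the dihedral group of order $6n$. Both map onto $S_3$, with $r_2,\rho$ going to the same transposition and $r_3,\sigma$ to the same 3-cycle. Their fibre product over $S_3$ is $P''_{48n}$.

By the classification in \cite{Miln} (see also \cite{Nich1}), a finite group with 4-periodic cohomology is one of the following, where $d$ is coprime to the order of the first factor:
\begin{enumerate}
\item a group acting freely and orthogonally on $S^3$;
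\item $D\times C_d$, with $D$ dihedral of twice odd order;
\item $Q(8a,b,c)\times C_d$;
\item $P''_{48n}\times C_d$.
\end{enumerate}
Groups of the first type are fundamental groups of closed orientable 3--manifolds, so they have balanced presentations. Groups of the second type have them by \cite[\S1]{Nich1}. For the other two types we will use the following criterion.

\begin{lemma}\label{central}
Let $\pi\colon\Gamma\to G$ be a surjection onto a finite group, let $\zeta\in\Gamma$ be central, and put $\bG=\Gamma/\langle\zeta\rangle$ and $\overline{G}=G/\langle\pi(\zeta)\rangle$. Suppose that $\pi(\zeta)$ has order $2d$, that the Sylow subgroups of $\overline{G}$ are cyclic or dihedral, and that
$$|\bG|\leq|\overline{G}|,\qquad |H_1(\Gamma)|\leq d\,|H_1(\overline{G})|.$$
Then $\pi$ is an isomorphism.
\end{lemma}

\begin{proof}
The first inequality gives $\bG\cong\overline{G}$. The group $H_2$ is trivial for a cyclic group, and has order 2 for a dihedral 2-group (including $C_2\times C_2$). Hence $|H_2(\bG)|\leq2$. The exact sequence
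$$H_2(\bG)\to\langle\zeta\rangle\to H_1(\Gamma)\to H_1(\bG)\to0$$
now shows that $\zeta$ has order at most $2d$. Thus $|\Gamma|\leq|G|$.
\end{proof}

\section{The new presentations}\label{new}

Let $G=Q(8a,b,c)\times C_d$. Integers $e,f$ as in Theorem A exist, because $bc$, $d$ and $ab+bc+ca$ are all odd. Let $\Gamma$ be the group defined by the presentation in Theorem A. Put
$$\alpha=t^{bc}=x^2,\qquad\beta=t^{ac}=y^2,\qquad\gamma=t^{ab}=w^2,\qquad\zeta=t^{abc}.$$
The element $\zeta$ is a power of each generator, so it is central.

\begin{lemma}\label{onto}
There is a surjection $\Gamma\to G$ under which $\zeta$ maps to an element of order $2d$.
\end{lemma}

\begin{proof}
Let $g_b,g_c,g_d$ generate $C_b,C_c,C_d$. Define $k\in Q_{8a}$ by
$$i^{bc+2e}\,j\,i^{2f}\,k\,i^{2e}=1.$$
Then $k$ is an odd power of $i$ times $j$. So $k^2=i^{2a}$, and $k$ inverts $g_b$ and centralises $g_c$. Send
$$t\mapsto(ig_d)^2g_b^2g_c^2,\quad x\mapsto(ig_d)^{bc},\quad y\mapsto j(g_bg_d)^{ac},\quad w\mapsto k(g_cg_d)^{ab}.$$
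The first three relations clearly hold. In the fourth, move all powers of $g_b,g_c,g_d$ to the right hand end. What is left in $Q_{8a}$ is trivial by the choice of $k$. The exponents of $g_b,g_c,g_d$ are respectively
$$-(ac+2f),\qquad ab+2f,\qquad ab+bc+ca+4e+2f.$$
The last equals $d$. The first is congruent to $4e-d$ modulo $b$, and the second to $d-4e$ modulo $c$. So the fourth relation holds.

The image of $t$ generates $\langle i^2\rangle\times C_b\times C_c\times C_d$, which is cyclic of order $2abcd$. Together with the images of $x$ and $y$ it generates $G$.
\end{proof}

We now work in $\bG=\Gamma/\langle\zeta\rangle$. There $\alpha^a=\beta^b=\gamma^c=1$, and $\langle t\rangle=\langle\alpha\rangle\times\langle\beta\rangle\times\langle\gamma\rangle$. Consider the subgroups
$$A=\langle\alpha,\alpha^y\rangle,\qquad B=\langle\beta,\beta^w\rangle,\qquad C=\langle\gamma,\gamma^x\rangle.$$

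\begin{lemma}\label{normal}
The subgroups $A,B,C$ are normal in $\bG$ and centralise one another.
\end{lemma}

\begin{proof}
As $x$ commutes with $\alpha$, so does $x^{-1}=t^eyt^fwt^e$. Hence
$$\alpha^{yt^f}=\alpha^{w^{-1}}.$$
Call this element $\alpha'$. The left hand expression shows that $\alpha'$ commutes with $\beta$, and the right hand one shows that it commutes with $\gamma$. So $\beta$ and $\gamma$ centralise $\langle\alpha,\alpha'\rangle$, and therefore $t$ normalises it. In particular $\langle\alpha,\alpha'\rangle=A$.

Since $y^2=\beta$, conjugation by $y$ swaps $\alpha$ and $\alpha^y$. Since $w^2=\gamma$, conjugation by $w$ swaps $\alpha$ and $\alpha'$. The elements $t,y,w$ generate $\bG$, so $A$ is normal. Its centraliser is then normal and contains $\beta,\gamma$, so it contains $B$ and $C$.

We have not used the values of the exponents of $t$ in the fourth relation. Permuting $x,y,w$ cyclically therefore gives the same conclusions for $B$ and $C$.
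\end{proof}

\begin{lemma}\label{order}
We have $|\bG|\leq4abc$.
\end{lemma}

\begin{proof}
In $\bG/BC$ we have $y^2=w^2=x^{2a}=1$. Also $t=x^{2s}$ there, where $sbc\equiv1\bmod a$. The fourth relation shows that $w^{-1}$ is conjugate to $x^\kappa y$, where $\kappa=1+2s(2e+f)$. Thus $(x^\kappa y)^2=1$, so $y$ inverts $x^\kappa$. Now $\kappa$ is odd, and
$$bc\,\kappa\equiv bc+4e+2f\equiv d\mod a.$$
So $\kappa$ is coprime to $2a$, and $y$ inverts $x$ in this quotient. Hence in $\bG$,
$$\alpha^y\alpha\in A\cap BC.$$

By Lemma \ref{normal}, $A\cap BC$ is central in $A$. So $A$ is cyclic modulo its centre. It is therefore abelian, of exponent dividing $a$.

The same argument applies to $B$ and $C$, as $ac+4e+2f\equiv d\bmod b$ and $ab+4e+2f\equiv d\bmod c$. Thus $BC$ is abelian of exponent dividing $bc$, and $A\cap BC=1$. It follows that $A=\langle\alpha\rangle$, and likewise $B=\langle\beta\rangle$ and $C=\langle\gamma\rangle$.

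So $\langle t\rangle$ is normal in $\bG$, of order at most $abc$. In the quotient we have $x^2=y^2=w^2=xyw=1$, so the quotient has order at most 4.
\end{proof}

\begin{lemma}\label{Qdone}
We have $\Gamma\cong Q(8a,b,c)\times C_d$.
\end{lemma}

\begin{proof}
The matrix of exponent sums of the relations has determinant
$$\det\begin{pmatrix}2&0&0&-bc\\0&2&0&-ac\\0&0&2&-ab\\1&1&1&2e+f\end{pmatrix}=4(4e+2f+ab+bc+ca)=4d.$$
So $|H_1(\Gamma)|=4d$. The quotient of $G$ by the image of $\zeta$ is the semidirect product of $C_b\times C_c$ with the dihedral group of order $4a$. It has order $4abc$, it maps onto $C_2\times C_2$, and its Sylow subgroups are cyclic or dihedral. By Lemmas \ref{onto} and \ref{order}, Lemma \ref{central} applies.
\end{proof}

The same method handles the last family. Let $n$ be odd and $d$ coprime to $6n$. Since $9n+4\equiv1\bmod6$, there is an integer $f$ with $9n+4+6f=\pm d$.

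\begin{lemma}\label{Pdone}
The group $G=P''_{48n}\times C_d$ is presented by
$$\langle x,y,w,t\,\vert\,x^2=t^{2n},\quad y^3=t^2,\quad w^2=t^n,\quad xyt^fw=1\rangle.$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group presented. The element $\zeta=t^{2n}=x^2=y^{3n}=w^4$ is central. Put $m=n(2f+1)$ and send
$$x\mapsto(r_2,\rho)g_d^{6n},\qquad y\mapsto(r_3,\sigma)g_d^4,\qquad t\mapsto(r_4^{2m},\sigma^{3(n+1)/2})g_d^6,$$
with the image of $w$ determined by the fourth relation. The first two relations clearly hold.

As $r_2r_3=r_4^3$, the image of $w$ has components $r_4^{-2mf-3}$, a reflection, and $g_d^{3n}$. Its square is $(r_4^{4f+2},1)g_d^{6n}$. This is the image of $t^n$, because $mn\equiv2f+1\bmod4$. The image of $\Gamma$ maps onto $P_{48}$ and contains $C_n\times C_d$, so it is $G$. The image of $\zeta$ has order $2d$.

Now work in $\bG=\Gamma/\langle\zeta\rangle$. Put $u=t^2=y^3$ and $v=t^n=w^2$. Then $u^n=v^2=1$ and $\langle t\rangle=\langle u\rangle\times\langle v\rangle$. The element $wx=(yt^f)^{-1}$ commutes with $u$, and $x^2=1$, so $u^w=u^x$.

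Let $A=\langle u,u^w\rangle$. It is centralised by $v$, and hence normalised by $t$. Both $x$ and $w$ swap its two generators. So $A$ is normal, and the normal closure $V$ of $v$ centralises it.

In $\bG/A$ we have $t=w^2$ and $x^2=y^3=w^4=xyw^{2f+1}=1$. So $\bG/A$ is a quotient of $S_4$, in which the image of $V$ is a 2-group. As $V\cap A$ is central in $V$, the group $V$ is nilpotent. Being generated by conjugates of $v$, it is a 2-group.

In $\bG/V$ we have $x^2=w^2=y^{3n}=1$ and $t=y^{3(n+1)/2}$. So $wx=y^{-\kappa}$ there, with $\kappa=1+3f(n+1)/2$. We have $\kappa\equiv1\bmod3$ and $4\kappa\equiv\pm d\bmod n$, so $\kappa$ is coprime to $3n$. Thus $w$ inverts $y$ in this quotient, and $u^wu\in A\cap V$.

As in Lemma \ref{order}, it follows that $A$ is abelian of exponent dividing $n$. Hence $A\cap V=1$, so $A=\langle u\rangle$ and $|\bG|\leq24n$.

Finally, the matrix of exponent sums has determinant $2(9n+4+6f)=\pm2d$. The quotient of $G$ by the image of $\zeta$ has order $24n$, it maps onto $C_2$, and its Sylow subgroups are cyclic or dihedral. So Lemma \ref{central} applies.
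\end{proof}

Combining the list in \S\ref{groups} with Lemmas \ref{Qdone} and \ref{Pdone}, we have proved Theorem A.

\section{Computing $\pi_2$ for a second family}\label{exotic}

In this section $G=Q(8a,b,c)$ with $a\geq3$ odd. Let $p\geq1$ and $s\geq2$ be integers satisfying
\begin{equation}\label{conds}
s\equiv1\bmod b,\qquad s\equiv-1\bmod c,\qquad\gcd(2p+1,s^2-1)=bc.
\end{equation}
Put $q=p+1$ and
$$\mathcal{K}_{p,s}=\langle x,y,u\,\vert\,x^y=x^{-1},\quad(u^p)^x=u^q,\quad x^{2a}y^2=(u^y)^qu^{ps}\rangle.$$

\begin{lemma}\label{second}
The presentation $\mathcal{K}_{p,s}$ presents $G$, with $x=i$, $y=j$ and $u$ a generator of $C_b\times C_c$.
\end{lemma}

\begin{proof}
The relations hold in $G$, so it suffices to bound the order of the group presented. Put $\tau=x^{2a}y^2$ and $v=u^y$. By the first relation, $\tau$ commutes with $x$ and $y^2$.

Conjugating the second relation by $y$ gives $(v^q)^x=v^p$. Hence
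$$v^qu^{ps}=\tau=\tau^x=v^pu^{qs},$$
and so $u^y=v=u^s$. Thus $\tau=u^{s(2p+1)}$. This commutes with $y^2$, which conjugates $u$ to $u^{s^2}$. Therefore $u$ has finite order, and $y$ normalises $\langle u\rangle$.

The conjugate elements $u^p,u^{p+1}$ have the same order, so both generate $\langle u\rangle$. Hence $\langle u\rangle$ is normal. The commutator $x^2$ acts trivially on this cyclic group, so $u^{q^2-p^2}=u^{2p+1}=1$. Then $\tau=1$, so $y^2=x^{-2a}$ also acts trivially and $u^{s^2-1}=1$.

By (\ref{conds}) the order of $u$ divides $bc$. The quotient by $\langle u\rangle$ is $Q_{8a}$.
\end{proof}

Let $\mathcal{B}$ be the simple factor of $\Q[G]$ in which $u=1$ and $x$ is a primitive $4a$-th root of unity. It is a totally definite quaternion algebra, whose centre $F$ is the maximal real subfield of $\Q(x)$. Let $\OO$ be the image of $\ZG$ in $\mathcal{B}$, and let $\OO'=\ZG\cap\mathcal{B}$. Then $\OO'$ is a two sided $\OO$-lattice, which agrees with $\OO$ at all primes not dividing $|G|$.

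For a $\ZG$-lattice $J$, let $J_{\mathcal{B}}$ be the $\OO$-lattice consisting of the elements of $J$ fixed by the central idempotent of $\mathcal{B}$. In $\OO$ put
$$\mu=px-q,\qquad\lambda=q-psy.$$

\begin{lemma}\label{pi2}
We have $\pi_2(X_{\mathcal{K}_{p,s}})_{\mathcal{B}}\cong\mu\OO'\cap\lambda\OO'$.
\end{lemma}

\begin{proof}
The left hand side is the kernel of the boundary map $\partial_2$ on $(\OO')^3$. This map depends only on the images in $\mathcal{B}$ of the Fox derivatives. Write $\partial R$ for the vector of derivatives of a word $R$, taken in $\mathcal{B}$, and write $e_u$ for the basis vector corresponding to $u$. The three relators are
$$R_1=x^yx,\qquad R_2=(u^p)^xu^{-q},\qquad R_3=\tau^{-1}(u^y)^qu^{ps}.$$
Since $y^2=-1$ in $\mathcal{B}$, we have $qy+ps=\lambda y$. So
$$\partial R_2=e_u\mu,\qquad\partial R_3=-\partial\tau+e_u\lambda y.$$
The vectors $\partial R_1\neq0$ and $\partial\tau$ have no $e_u$ component.

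As $\tau$ commutes with $x$ modulo $R_1$, we have $(\partial\tau)(x-1)\in(\partial R_1)\OO$. Now $4a$ is not a prime power, so $x-1$ is a unit of $\OO$. Thus $\partial\tau=(\partial R_1)\theta$ for some $\theta\in\OO$.

As $\mathcal{B}$ is a division algebra, $(c_1,c_2,c_3)$ lies in the kernel precisely when $c_1=\theta c_3$ and $\mu c_2+\lambda yc_3=0$. Mapping it to $\mu c_2$ gives the isomorphism, since $y\OO'=\OO'$.
\end{proof}

Fix a prime $\ell\equiv1\bmod4a$ not dividing $|G|$. Then $\OO\otimes\Z_\ell$ is a product of copies of $M_2(\Z_\ell)$, indexed by the pairs $\{\omega,\omega^{-1}\}$ of primitive $4a$-th roots of unity in $\Z_\ell$. In each factor we may take
$$x=\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\qquad y=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Fix one such $\omega$, and let $\mathfrak{l}$ be the corresponding prime of $F$. For $g\in SL_2(\Q_\ell)$, let $L(g)$ be the right $\OO$-lattice which is $gM_2(\Z_\ell)$ at $\mathfrak{l}$ and agrees with $\OO'$ elsewhere. Write $n(\kappa)=\left(\begin{smallmatrix}1&\kappa\\0&1\end{smallmatrix}\right)$.

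\begin{lemma}\label{unip}
For every $\kappa\in\Q_\ell$ there are $p,s$ satisfying {\rm(\ref{conds})} with
$$\mu\OO'\cap\lambda\OO'\cong L(n(\kappa)).$$
\end{lemma}

\begin{proof}
Choose $k\geq1$ with $\ell^{k-1}\kappa\in\Z_\ell$. By the Chinese remainder theorem, choose $p\geq1$ so that
$$p\equiv0\bmod2a,\qquad2p+1\equiv bc\bmod(bc)^2,$$
and so that $\mu_1=p\omega-q$ has $\ell$-adic valuation exactly $k$. Then $p$, $q$ and $p\omega'-q$ are $\ell$-adic units, for every other primitive $4a$-th root $\omega'$. Put $\mu_2=p\omega^{-1}-q$.

Let $N$ be the norm of $\mu$ from $\Q(x)$ to $\Q$. Then $N\mu^{-1}\in\OO$, and $\ell^k$ exactly divides $N$. The integer $N$ is coprime to $p$ and $q$. It is also coprime to $p+q=2p+1$, because the $4a$-th cyclotomic polynomial takes the value 1 at $-1$. In particular $N$ is coprime to $|G|$.

So the moduli $b$, $c$, $(2p+1)/bc$, $N/\ell^k$ and $\ell^k$ are pairwise coprime. We may therefore choose $s\geq2$ congruent to $1,-1,0,0$ modulo the first four respectively, and with
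$$\frac{ps\mu_2}{q\mu_1}\equiv\kappa\mod\Z_\ell.$$
Then (\ref{conds}) holds, and $\ell\mid s$. We compute the lattice
$$L=\mu^{-1}\lambda^{-1}(\mu\OO'\cap\lambda\OO')$$
one prime at a time.

At a prime not dividing $N$, the element $\mu$ is a unit of $\OO$. The intersection is then $\lambda\OO'$, so $L$ agrees with $\OO'$.

At a prime dividing $N$ we have $\OO'=\OO$. The reduced norm $q^2+p^2s^2$ of $\lambda$ is a unit there, so $L$ agrees with $\mu^{-1}\lambda^{-1}\mu\OO$. Away from $\mathfrak{l}$ the element $s\mu^{-1}$ is integral. So $\mu^{-1}\lambda\mu$ is integral with unit norm, and again $L$ agrees with $\OO'$.

At $\mathfrak{l}$ we have
$$(q^2+p^2s^2)\,\mu^{-1}\lambda^{-1}\mu=\begin{pmatrix}q&ps\mu_2/\mu_1\\-ps\mu_1/\mu_2&q\end{pmatrix}=n\!\left(\frac{ps\mu_2}{q\mu_1}\right)\begin{pmatrix}q+p^2s^2/q&0\\-ps\mu_1/\mu_2&q\end{pmatrix}.$$
The last matrix lies in $GL_2(\Z_\ell)$. Thus $L=L(n(\kappa))$.
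\end{proof}

Let $\mathcal{B}^1$ be the group of elements of reduced norm 1, and let $\widehat{\mathcal{B}}^1$ be its group of finite adeles. The latter acts on the lattices in $\mathcal{B}$, prime by prime.

\begin{lemma}\label{horo}
For every $g\in\widehat{\mathcal{B}}^1$ there is a $\kappa\in\Q_\ell$ with $g\OO'\cong L(n(\kappa))$.
\end{lemma}

\begin{proof}
By strong approximation \cite[Chapter 28]{Voig}, $\mathcal{B}^1\cdot SL_2(\Q_\ell)$ is dense in $\widehat{\mathcal{B}}^1$. So $g\OO'\cong L(h)$ for some $h\in SL_2(\Q_\ell)$.

Let $\Delta$ be the group of elements of $\mathcal{B}^1$ which preserve $\OO'$ away from $\mathfrak{l}$. As $\mathcal{B}$ is totally definite, $\Delta$ is discrete and cocompact in $SL_2(\Q_\ell)$. Let $v_0$ be the vertex of the Bruhat--Tits tree fixed by $SL_2(\Z_\ell)$. The isomorphism class of $L(h)$ depends only on the $\Delta$-orbit of $hv_0$. So we must show that this orbit contains some $n(\kappa)v_0$.

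Let $v_0,v_1,\dots$ be the ray to the end fixed by the $n(\kappa)$. The vertices $n(\kappa)v_0$ with $\kappa\in\ell^{-k}\Z_\ell$ are the endpoints of all the non-backtracking paths of length $k$ which continue the edge from $v_{k+1}$ to $v_k$.

The quotient of the tree by a torsion-free subgroup of finite index in $\Delta$ is a finite connected bipartite graph, regular of degree $\ell+1$. The non-backtracking edge matrix of such a graph is irreducible of period 2 \cite{KS}. Hence for all large $k$, every directed edge can be continued by a non-backtracking path of length $k$ to any vertex of the appropriate parity. This includes the image of $hv_0$, which is at even distance from $v_0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mathcal{M}\supseteq\OO$ be a maximal order. By Lemmas \ref{pi2}, \ref{unip} and \ref{horo}, the ideals $\pi_2(X_{\mathcal{K}_{p,s}})_{\mathcal{B}}\,\mathcal{M}$ represent every right ideal class of $\mathcal{M}$ whose reduced norm lies in the same narrow ideal class of $F$ as that of $\OO'\mathcal{M}$.

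Let $m=[F:\Q]=\varphi(a)$, and let $h,h^+$ be the class number and narrow class number of $F$. By Eichler's formula \cite[Chapter 26]{Voig}, the ideal classes of $\mathcal{M}$ have total mass at least $2^{1-m}|\zeta_F(-1)|h$. Each class has mass at most 1, and the mass is divided equally among the $h^+\leq2^mh$ narrow classes \cite{SV}. So we obtain at least $2^{1-2m}|\zeta_F(-1)|$ ideal classes.

The extension $\Q(x)/F$ is unramified at all finite primes, as $4a$ is not a prime power. So the discriminant $D_F$ satisfies
$$D_F^{1/m}=2a\prod_{r\mid a,\ r\text{ prime}}r^{-1/(r-1)}\geq2\sqrt a.$$
The functional equation gives $|\zeta_F(-1)|\geq D_F^{3/2}(2\pi^2)^{-m}$. As $2^{3/2}\pi^2<28$, the lattices $\pi_2(X_{\mathcal{K}_{p,s}})_{\mathcal{B}}$ fall into at least $2(a^{3/4}/28)^m$ isomorphism classes.

A homotopy equivalence identifies second homotopy groups up to an automorphism of $G$. The effect of that automorphism on the lattice $J_{\mathcal{B}}$ depends only on the induced automorphism of $Q_{8a}$, and there are at most $16a^2$ of these. Dividing by $16a^2$ gives the stated bound.
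\end{proof}

\section{A Milnor square decomposition}\label{square}

Now let $G=Q_{4n}$, with central involution $z$. Let $\Sigma$ be the sum of the elements of $G$, and put $\Lambda=\ZG/\Sigma\ZG$. This is the second homotopy group of the standard presentation \cite[\S2]{MP}.

Put $e_\pm=(1\pm z)/2$ and $\Lambda_\pm=\Lambda e_\pm$. Then $\Lambda$ is the fibre product of $\Lambda_+$ and $\Lambda_-$ over a finite ring $\overline{\Lambda}$. This ring is a quotient of $\ZG/(1+z,1-z)$, so $|\overline{\Lambda}|\leq4^n$. Note that $\Lambda_-$ has rank $2n$ over $\Z$.

Let $\mathcal{Q}=\langle x,y\,\vert\,y^2=x^n,\ R\rangle$ be a presentation of $G$, and let $J=\pi_2(X_{\mathcal{Q}})$. Schanuel's lemma gives $J\oplus\ZG^k\cong\Lambda\oplus\ZG^k$ for some $k$. Hence $\Sigma$ annihilates $J$, and $J$ is a stably free $\Lambda$-module of rank one. Put $J_\pm=Je_\pm$.

\begin{lemma}\label{minus}
There are at most $4^n$ possibilities for $J_-$, up to isomorphism.
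\end{lemma}

\begin{proof}
The element $y^2$ is central in $G$. It is non-trivial, as otherwise $y$ would be central and $G$ abelian. So $y^2=z$.

The word $y^2$ is already central in $\langle x,y\,\vert\,y^2=x^n\rangle$. So $R^{-1}R^{y^2}$ is a consequence of the first relation. Therefore the projection of $J\subset\ZG^2$ to the coordinate of $R$ has $z-1$ in its image.

Multiplying by $e_-$, we obtain a map $J_-\to\Lambda_-$ whose image $\mathfrak{b}$ contains $2\Lambda_-$. Comparing ranks, we see that $J_-\cong\mathfrak{b}$. Stably free modules over a finite ring are free, so $\mathfrak{b}/2\mathfrak{b}$ is cyclic. Hence $\mathfrak{b}/2\Lambda_-$ is a cyclic submodule of $\Lambda_-/2\Lambda_-$, which has only $4^n$ elements.
\end{proof}

\begin{proof}[Proof of Theorem C]
The order $\Lambda_+$ is a quotient of the group ring of a dihedral group, so it satisfies the Eichler condition. By the Swan--Jacobinski theorem \cite[\S15]{John}, the stably free module $J_+$ is free.

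By Milnor's description of projective modules over a fibre product \cite[\S2]{Miln2}, $J$ is then determined by $J_-$ and a unit of $\overline{\Lambda}$. So Lemma \ref{minus} leaves at most $16^n$ possibilities for $J$.

The homotopy type of a 2-complex is determined by $\pi_1$, $\pi_2$ and the $k$-invariant \cite{MW}. Here the $k$-invariant lies in
$$H^3(G;J)\cong H^3(G;\Lambda)\cong H^4(G;\Z)\cong\Z/4n.$$
This gives the bound $4n\cdot16^n$.

On the other hand, the number of homotopy types of $D(2)$--complexes over $Q_{4n}$ of Euler characteristic 1 grows super-exponentially in $n$ \cite[Theorem B]{Nich2}. So for large $n$ they cannot all be realised by presentations of this form.
\end{proof}

When $n=2a$ with $a$ a large prime, the conjectures fail even among 2-complexes. Indeed the bound in Theorem B, with $b=c=1$, then exceeds the bound in Theorem C.

\section{The $D(2)$-property for groups of period four}\label{last}

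Let $m_{\mathbb{H}}(G)$ be the number of factors of $\mathbb{R}[G]$ isomorphic to the quaternions $\mathbb{H}$.

\begin{cor}\label{main}
Let $G$ be a finite group with 4-periodic cohomology.
\begin{enumerate}
\item Every $D(2)$--complex $Y$ with $\pi_1(Y)\cong G$ and $\chi(Y)\geq2$ is homotopy equivalent to a finite 2-complex.
\item If $m_{\mathbb{H}}(G)\leq2$, the same holds when $\chi(Y)=1$, so $G$ has the $D(2)$ property.
\item Every finite Poincar\'e 3-complex with fundamental group $G$ is homotopy equivalent to a finite 3-complex with at most two 3-cells.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\mathcal{P}$ be a balanced presentation of $G$. By \cite{Nich1}, the least Euler characteristic of a $D(2)$--complex over $G$ is 1. Also by \cite{Nich1}, $D(2)$--complexes over $G$ with the same Euler characteristic $\chi$ are homotopy equivalent if $\chi\geq2$, or if $m_{\mathbb{H}}(G)\leq2$. In those cases $Y$ is therefore homotopy equivalent to the wedge of $X_{\mathcal{P}}$ with $\chi(Y)-1$ two-spheres.

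A finite Poincar\'e 3-complex is obtained, up to homotopy, by attaching one 3-cell to a $D(2)$--complex $Y$ \cite{Wall2}. By the first part, $Y\vee S^2$ is homotopy equivalent to a 2-complex. Attaching one 3-cell to that complex recovers $Y$.
\end{proof}

Thus any counterexample over a group of period four has Euler characteristic 1 and $m_{\mathbb{H}}(G)\geq3$, and it shares its fundamental group and Euler characteristic with a presentation.

When $a,b,c$ are odd and greater than 1, the group $Q(8a,b,c)$ has the three quaternion quotients $Q_{8a}$, $Q_{8b}$ and $Q_{8c}$. By symmetry, \S\ref{exotic} lets us vary $\pi_2$ over any one of them. The $D(2)$ property would require varying it over all three independently. We have not found presentations which do this, and whether these groups have the $D(2)$ property remains open.

\end{document}
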